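\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper, width=140mm, height=220mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{open}[proposition]{Open problem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Max}{\mathcal{M}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Coercivity of pointwise products of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Marbach asked when the $L^q$ norm of a pointwise product of derivatives of a function controls its Sobolev semi-norm of mean order.
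For $1<q<\infty$ and any number of factors, we answer this question when the highest derivative is the least repeated factor, and when only two distinct orders occur.
When the highest derivative makes up more than half of the factors, we prove explicit necessary conditions and sufficient conditions, which coincide for sufficiently divisible orders.
In particular, in any dimension and for $n<p<\infty$, the $L^p$ norm of $|u|^{1-j/n}|D^nu|^{j/n}$ controls that of an intermediate derivative $D^ju$ if and only if $j\ge n/2$.
The proofs combine a blow-up argument with Liouville theorems for splines.
\end{abstract}

\section{Introduction}

We write $A\lesssim B$ when $A\le CB$ with $C$ independent of the function being estimated.
All functions are real-valued.
On $\R^N$, we set $\|u\|_{\dot W^{s,p}}:=\|D^su\|_{L^p}$ for integer~$s$, and otherwise
\begin{equation} \label{eq:seminorm}
\|u\|_{\dot W^{s,p}}^p:=\iint \frac{|\Delta_t^{\lceil s\rceil}u(x)|^p}{|t|^{N+sp}}\dd t\dd x,
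\qquad \Delta_tu:=u(\cdot+t)-u .
\end{equation}
This is equivalent to the Slobodeckij semi-norm of $D^{\lfloor s\rfloor}u$ (see \cite{Triebel}).

\subsection{The coercivity problem}

Given integers $0\le k_1\le\dotsb\le k_\kappa$, with mean $\bar k$, let
\[
\Pi[u]:=D^{k_1}u\dotsm D^{k_\kappa}u .
\]
Marbach \cite{Marbach} proved that, in the one-dimensional Gagliardo--Nirenberg inequalities, $\|\Pi[u]\|_{L^q}^{1/\kappa}$ can play the role of the low-order factor $\|u\|_{\dot W^{\bar k,q\kappa}}$, provided that the derivative being estimated has order at least $k_\kappa$.
This result is used in \cite{BM} to obtain quartic obstructions to controllability.
He asked whether the first quantity actually dominates the second.

\begin{definition}
The product $\Pi$ is \emph{coercive} when, for $u\in C^\infty_c(\R)$,
\begin{equation} \label{eq:coercive}
\|u\|_{\dot W^{\bar k,q\kappa}(\R)}\lesssim\|D^{k_1}u\dotsm D^{k_\kappa}u\|_{L^q(\R)}^{1/\kappa}.
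\end{equation}
\end{definition}

For $q=2$, it is shown in \cite{Marbach} that $uu'$, $uu''$ and $uu'u''$ are coercive and that $u^2u'''$ is not.
Counterexamples with $q=1$ and $q=\infty$ are also given there.
The other results that we know of involve derivatives of order at most three.
Products of $u$ and $u'$ correspond to Mironescu's theorem on subunitary powers \cite{Mironescu}.
Integration by parts yields the second-order inequalities of Ka{\l}amajska and Peszek \cite{KP} and, for positive functions, the third-order inequalities of Bernis \cite{Bernis}.

\begin{remark}[Role of $k_1$]
Coercivity is unchanged when $k_1$ is subtracted from all the orders.
Indeed, for $f\in C^\infty_c(\R)$ and $t$ large, $\Delta_t^{k_1}f$ is the $k_1$-th derivative of a test function, and is a fixed combination of disjointly supported translates of $f$.
\end{remark}

\subsection{Statement of the main results}

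From now on, $1<q<\infty$, $k_1=0$ and $n:=k_\kappa\ge1$.
Let $m_h$ be the number of factors of order $h$, and
\[
M:=m_n,\qquad L:=\kappa-M,\qquad j:=\lceil\bar k\rceil .
\]
We call $k_1,\dotsc,k_L$ the \emph{lower orders}.
For $0\le h\le n$, let $\kappa_h$ be the number of $k_i$ which are at least $h$, let $\bar k_h$ be their mean, and set
\[
j_h:=\lceil\bar k_h\rceil,\qquad \sigma_h:=\sum_i(h-k_i)_+ .
\]

\begin{theorem}[Dominant highest derivative] \label{thm:dominant}
Assume that $M>L$.
\begin{enumerate}
\item[(i)] The product $\Pi$ is coercive if, for every lower order $h$,
\begin{align}
\sigma_h+\kappa_h(j_h-\bar k_h)&<M(j_h-j+1), \label{eq:suff1}\\
(\kappa_h-M)(j_h-h)&\le M(j-h). \label{eq:suff2}
\end{align}
\item[(ii)] Conversely, if $\Pi$ is coercive and $k_L<\max(j,n-M)$, then $k_L<j$ and, for every lower order $h$,
\begin{equation} \label{eq:nec}
\sigma_h<M(j_h-j+1).
\end{equation}
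\end{enumerate}
\end{theorem}

Conditions \eqref{eq:suff1} and \eqref{eq:nec} differ only by a rounding error.
Condition \eqref{eq:suff2} is automatic for $h=0$, and follows from \eqref{eq:suff1} when $(M-L)(j-h)\ge M$, because
\begin{equation} \label{eq:sigma}
\sigma_h=\kappa_h(\bar k_h-h)-\kappa(\bar k-h).
\end{equation}

\begin{theorem}[Rare highest derivative] \label{thm:rare}
Assume that $m_h\ge M$ for every lower order $h\le n-2$.
Then $\Pi$ is coercive if and only if either $n=1$, or
\begin{equation} \label{eq:rare}
n=2j,\qquad m_1=\dotsb=m_{n-2}=0,\qquad (j-1)(m_0-m_{n-1}-M)<M .
\end{equation}
\end{theorem}

\begin{theorem}[Two distinct orders] \label{thm:two}
Let $\Pi[u]=u^L(D^nu)^M$ with $n\ge2$.
If $M\le L$, then $\Pi$ is coercive if and only if $n$ is even and $(n-2)L<nM$.
If $M>L$, then $\Pi$ is coercive if and only if
\begin{equation} \label{eq:two}
\Big\lceil\frac{M\mu_1}L\Big\rceil+\Big\lceil\frac{M\mu_2}L\Big\rceil>j
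\end{equation}
for all positive integers $\mu_1,\mu_2$ such that $\mu_1+\mu_2=n+1-j$.
\end{theorem}

The conditions simplify when no rounding occurs.

\begin{corollary}[Divisible orders] \label{cor:div}
Assume that all the $k_i$ are multiples of $\kappa!$.
\begin{enumerate}
\item[(i)] If $M>L$, then $\Pi$ is coercive if and only if $\sigma_h\le M(\bar k_h-\bar k)$ for every lower order $h$.
\item[(ii)] If $M\le m_h$ for some lower order $h$, then $\Pi$ is coercive if and only if $\Pi[u]=(uD^nu)^M$.
\end{enumerate}
\end{corollary}

\begin{proposition}[Higher dimensions] \label{prop:dim}
Let $N\ge1$. The product $\Pi$ is coercive if and only if, for $u\in C^\infty_c(\R^N)$,
\[
\|u\|_{\dot W^{\bar k,q\kappa}(\R^N)}\lesssim\big\||D^{k_1}u|\dotsm|D^{k_\kappa}u|\big\|_{L^q(\R^N)}^{1/\kappa}.
\]
\end{proposition}

Every coercive product can thus serve as the low-order factor in the multidimensional and fractional Gagliardo--Nirenberg inequalities \cite{BrezisMironescu}.

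Our proofs rest on the following picture.
Functions for which $\Pi[u]$ is small resemble splines whose knots lie at zeros of the lower factors, and coercivity depends on which such splines exist.
We turn Liouville theorems for these splines into estimates by Simon's scaling method \cite{Simon} and by a good-$\lambda$ argument in the spirit of Caffarelli and Peral \cite{CP}.
For Theorem~\ref{thm:dominant}, the Liouville theorem comes from a count of zeros of Budan--Fourier type, as in de Boor and Schoenberg \cite{dBS}.
For Theorem~\ref{thm:rare}, it comes from Shadrin's solution of de Boor's conjecture \cite{Shadrin,PS}.

These results do not cover all products. Section~\ref{sec:open} lists what remains open.

\subsection{Some examples}

Theorem~\ref{thm:rare} applies to every product whose highest derivative is not repeated.

\begin{corollary}
Let $M=1$. If $n\le2$, then $\Pi$ is coercive.
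If $n\ge3$, then $\Pi$ is coercive if and only if $n$ is even and
\[
\Pi[u]=u^a(D^{n-1}u)^bD^nu\quad\text{with}\quad b+1-\tfrac{2b}n\le a\le b+1 .
\]
In particular, the only coercive products with pairwise distinct orders are $uu'$, $uu'u''$ and $uD^nu$ with $n$ even.
\end{corollary}

The next estimate implies the usual Gagliardo--Nirenberg inequality, by H\"older's inequality.

\begin{corollary}
Let $0<j<n$ be integers and $n<p<\infty$. The estimate
\[
\|D^ju\|_{L^p(\R^N)}\lesssim\big\||u|^{1-j/n}|D^nu|^{j/n}\big\|_{L^p(\R^N)}
\]
holds on $C^\infty_c(\R^N)$ if and only if $j\ge n/2$.
\end{corollary}

\begin{proof}
Take $L=n-j$, $M=j$ and $q=p/n$.
Apply Proposition~\ref{prop:dim}, together with Theorem~\ref{thm:dominant} if $2j>n$ and Theorem~\ref{thm:rare} otherwise.
\end{proof}

Less expected thresholds also occur.
By Theorem~\ref{thm:two}, for $\kappa\ge3$, the product $u(D^nu)^{\kappa-1}$ is coercive if and only if $n+1\notin\{2\kappa,3\kappa,\dotsc\}$.
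By Corollary~\ref{cor:div}, for multiples $0<k<n$ of $120$, the product $uD^ku(D^nu)^3$ is coercive if and only if $k\le\frac9{17}n$.

\section{Proof of the main theorems}

We fix $r\in(1,q)$. Let $\Pol_d$ be the space of polynomials of degree at most $d$.
A \emph{spline} is a function which is piecewise in $\Pol_{n-1}$.
It has a \emph{knot of multiplicity} $\mu\ge1$ at $x$ when it is $C^{n-1-\mu}$, but not $C^{n-\mu}$, near $x$.
Sequences are indexed by $\tau$.

\subsection{Null limits and an interior estimate}

A factor which does not degenerate can be traded for a polynomial weight.

\begin{lemma} \label{lem:minorant}
Let $\phi$ be smooth on a compact interval $I$, with $|D^\nu\phi|\ge1$.
There exist $z_1,\dotsc,z_\nu\in I$ such that $|\phi(x)|\ge(2^\nu\nu!)^{-1}\prod_\alpha|x-z_\alpha|$ on $I$.
\end{lemma}

\begin{proof}
The case $\nu=0$ is trivial. Otherwise, let $z$ minimize $|\phi|$.
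Then $2|\phi(x)|\ge|\phi(x)-\phi(z)|=|x-z||\psi(x)|$, where $\psi(x):=\int_0^1\phi'(z+t(x-z))\dd t$.
Since $|D^{\nu-1}\psi|\ge1/\nu$, we conclude by induction.
\end{proof}

A \emph{weighted product} $\Pi$ consists of orders $k_1\le\dotsb\le k_\kappa=n$, where now $k_1$ is arbitrary, and of a possibly empty finite list of positive integers $c_\alpha$, with sum $c$.
We use for it the notation $M,L,\sigma_h,\dotsc$ introduced above.
For real roots $z=(z_\alpha)$, we set
\[
\Pi_z[u](x):=\prod_\alpha(x-z_\alpha)^{c_\alpha}\prod_iD^{k_i}u(x).
\]
Fix a \emph{level} $d\in\{0,\dotsc,n-1\}$. We call $\Pi$ \emph{subcritical} when $c<\sum_i(k_i-d)$.
For $-1\le e\le d$, the \emph{reduction} $\Pi^e$ is obtained as follows: for each order $k\le e$, delete the $m_k$ factors of order $k$, and append $e-k$ exponents equal to $m_k$ to the list.
Thus $\Pi^{-1}=\Pi$, and reductions of subcritical products are subcritical.

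\begin{definition}
A function $w$ on an open interval $U$ is a \emph{null limit} of $\Pi$ when there exist smooth functions $u_\tau$ (defined on intervals exhausting $U$), $P_\tau\in\Pol_d$ and roots $z_\tau$ such that $u_\tau-P_\tau\to w$ in $C^d_{\mathrm{loc}}(U)$ and $\Pi_{z_\tau}[u_\tau]\to0$ in $L^r_{\mathrm{loc}}(U)$.
It is \emph{proper} when one can take $P_\tau=0$.

We say that $\Pi$ has the \emph{Liouville property} when every null limit $w$ on $\R$ such that $D^dw(x)=o(|x|)$ at infinity belongs to $\Pol_d$.
\end{definition}

Null limits are preserved by translations, dilations and multiplication by constants.
We always assume, after extraction, that the roots converge in $[-\infty,\infty]$.

\begin{lemma} \label{lem:reduction}
Modulo $\Pol_d$, a null limit of $\Pi$ is a proper null limit of some $\Pi^e$.
The sequence $u_\tau$ is changed only by extraction and by subtracting elements of $\Pol_d$.
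\end{lemma}

\begin{proof}
We may assume that the coefficients of $P_\tau$ converge in $[-\infty,\infty]$.
Let $e$ be the largest degree whose coefficient has an infinite limit. If there is none, take $e=-1$.
Otherwise $|D^eu_\tau|\ge1$ on compact intervals exhausting $U$, where Lemma~\ref{lem:minorant} bounds each factor of order $k\le e$ from below by a weight of degree $e-k$.
The other factors do not see the terms of $P_\tau$ of degree at most $e$, which we subtract from $u_\tau$.
\end{proof}

\begin{proposition} \label{prop:interior}
Let $\Pi$ be subcritical, with the Liouville property, and let $\gamma:=(1-1/r)/\kappa$.
For $u\in C^\infty([-1,1])$, uniformly in $z$,
\[
\sup_{-1<x<y<1}\rho^{d+\gamma}\frac{|D^du(y)-D^du(x)|}{(y-x)^\gamma}
\lesssim\inf_{P\in\Pol_d}\|u-P\|_{L^\infty(-1,1)}+\|\Pi_z[u]\|_{L^r(-1,1)}^{1/\kappa},
\]
where $\rho:=1-\max(|x|,|y|)$.
\end{proposition}

\begin{proof}
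Otherwise, for some $u_\tau$ and $z_\tau$, the left-hand side equals $1$ and the right-hand side tends to $0$.
Choose $x<y$, depending on $\tau$, achieving half of the supremum.
Set $t:=y-x$ and $\tilde u_\tau(\xi):=(\rho/t)^{d+\gamma}u_\tau(x+t\xi)$.
Then $|D^d\tilde u_\tau(1)-D^d\tilde u_\tau(0)|\ge\frac12$, and the $\gamma$-H\"older semi-norm of $D^d\tilde u_\tau$ on $[-\frac\rho{2t},1+\frac\rho{2t}]$ is at most $2^{d+\gamma}$.

If $\rho/t$ were bounded along a subsequence, the distance from $\tilde u_\tau$ to $\Pol_d$ would tend to $0$ in $C^0([0,1])$, hence in $C^d([0,1])$ by interpolation, which is impossible.
So $\rho/t\to\infty$.
With the roots $(z_\alpha-x)/t$, the rescaling multiplies the $L^r$ norm of the product by
$\rho^{\kappa(d+\gamma)}t^{\sum_i(k_i-d)-c-1}$, which is bounded by subcriticality.
After subtracting Taylor polynomials, the Arzel\`a--Ascoli theorem provides a null limit $w$ on $\R$ such that $D^dw$ is non-constant and globally $\gamma$-H\"older.
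This contradicts the Liouville property.
\end{proof}

\begin{definition}
A subcritical weighted product is \emph{rigid} at level $d$ when:
\begin{enumerate}
\item[(R1)] there exists $C_0\ge1$ such that, for every null limit $w$ on $(-1,1)$, the Lipschitz constant of $D^dw$ on $(-\frac12,\frac12)$ is at most $C_0\osc_{(-1,1)}D^dw$;
\item[(R2)] for every proper null limit $w$, the zero set of $\prod_{k_i\le d}D^{k_i}w$ is the union of a countable set and of a possibly empty interval on which $D^dw=0$.
\end{enumerate}
\end{definition}

By dilation, (R1) implies the Liouville property. Here is a partial converse.

\begin{lemma} \label{lem:finite}
Let $\Pi$ be subcritical, with the Liouville property.
If its null limits are splines with a uniformly bounded number of knots, then (R1) holds.
\end{lemma}

\begin{proof}
Let $x\in(-\frac12,\frac12)$ not be a knot of $w$, and $O(t):=\osc_{(x-t,x+t)}D^dw$.
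Rescaling Proposition~\ref{prop:interior} and passing to the limit, we find $A\ge2$, independent of $w$ and $x$, such that $2O(t)\le O(At)$ whenever $At\le\frac12$.

Let $t_1<t_2<\dotsb$ list $\frac12$ and the distances from $x$ to the knots which are less than $\frac12$.
Markov's inequality gives $|D^{d+1}w(x)|\lesssim O(t_1)/t_1$.
It suffices to prove that $O(t_i)/t_i\lesssim O(t_{i+1})/t_{i+1}$.
This is clear if $t_{i+1}\le At_i$.
Otherwise, Markov's inequality gives $|D^{d+1}w(y)|\lesssim O(t_{i+1})/t_{i+1}$ for $t_i<|y-x|<t_{i+1}$, whence
\[
2O(t_i)\le O(At_i)\le O(t_i)+Ct_i\,O(t_{i+1})/t_{i+1}. \qedhere
\]
\end{proof}

\subsection{Rigidity implies coercivity}

\begin{proposition} \label{prop:coercive}
Let $\Pi$ be an unweighted product with $k_1=0$ and with no order in $[j,n-2]$.
If all its reductions are rigid at level $d:=j-1$, then $\Pi$ is coercive.
\end{proposition}

\begin{proof}
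Let $C_0$ be common to all the reductions.
Let $p:=q\kappa$, let $\Max$ be the uncentered maximal operator, and $\Phi:=(\Max|\Pi[u]|^r)^{1/(r\kappa)}$.
Since $r<q$, one has $\|\Phi\|_{L^p}\lesssim\|\Pi[u]\|_{L^q}^{1/\kappa}$.
Write $O(x,t):=\osc_{(x-t,x+t)}D^du$.

\medskip\noindent
\emph{The case $\bar k<j$: decay of the oscillation.}
We claim that, for $0<\lambda<\frac12$, there exists $\varepsilon>0$ such that
\begin{equation} \label{eq:decay}
\|\Pi[u]\|_{L^r(-1,1)}\le\varepsilon\max\big(|u(0)|,O(0,1)\big)\,O(0,1)^{\kappa-1}
\end{equation}
implies $O(0,\lambda)\le3C_0\lambda\,O(0,1)$.
Consider counterexamples $u_\tau$ with $O(0,1)=1$ and $\varepsilon_\tau\to0$.
Let $P_\tau$ be their Taylor polynomials of degree $d$ at $0$, and $\Lambda_\tau:=1+\|P_\tau\|_{L^\infty(-1,1)}$.
Then $u_\tau-P_\tau$ is bounded in $C^d([-1,1])$.
If $\Lambda_\tau$ is bounded, set $e:=-1$.
Otherwise, after extraction, $u_\tau/\Lambda_\tau$ converges in $C^d$ to a polynomial of degree $e\ge0$, so that $|D^eu_\tau|\gtrsim\Lambda_\tau$.
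In both cases, by Lemma~\ref{lem:minorant} and because $k_1=0$, we have $|\Pi[u_\tau]|\gtrsim\Lambda_\tau|\Pi^e_{z_\tau}[u_\tau]|$ for some roots $z_\tau$.
Hence $\Pi^e_{z_\tau}[u_\tau]\to0$ in $L^r$.
By Proposition~\ref{prop:interior}, a subsequence of $u_\tau-P_\tau$ converges in $C^d_{\mathrm{loc}}$ to a null limit $w$ of $\Pi^e$.
By (R1), $\osc_{(-\lambda,\lambda)}D^dw\le2C_0\lambda$, a contradiction.

\medskip\noindent
\emph{The case $\bar k<j$: conclusion.}
Fix $0<\delta\le1/\kappa$ with $j(1-\delta)>\bar k$, then $\lambda$ with $3C_0\lambda^{j(1-\delta)-\bar k}\le1$.
For fixed $x$, set
\[
a(t):=t^{d-\bar k}O(x,t),\qquad b(t):=\max\big(t^{-\bar k}|u(x)|,a(t)\big),\qquad Y:=b^\delta a^{1-\delta}.
\]
One always has $a(\lambda t)\le\lambda^{-\bar k}a(t)$ and $b(\lambda t)\le\lambda^{-\bar k}b(t)$.
If $t^{-\bar k}u(x+t\,\cdot)$ satisfies \eqref{eq:decay}, then $a(\lambda t)\le3C_0\lambda^{j-\bar k}a(t)$, so $Y(\lambda t)\le Y(t)$.
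If it does not, then $Y(t)\le(b(t)a(t)^{\kappa-1})^{1/\kappa}\lesssim\Phi(x)$.
Thus $Y(\lambda t)\le\max(Y(t),C\Phi(x))$.
Since $Y(t)\to0$ as $t\to\infty$, we obtain, for all $x$ and $t>0$,
\begin{equation} \label{eq:pointwise}
|u(x)|^\delta\big(t^dO(x,t)\big)^{1-\delta}\lesssim t^{\bar k}\Phi(x).
\end{equation}
Let $y$ maximize $|u|$ among $x,x+t,\dotsc,x+jt$.
Then $|\Delta^j_tu(x)|$ is at most $2^j|u(y)|$, and at most $t^dO(y,jt)$.
By \eqref{eq:pointwise},
\[
t^{-\bar k}|\Delta_t^ju(x)|\lesssim\sum_{i=0}^j\Psi(x+it,t),
\qquad\Psi(y,t):=\Phi(y)\,\psi\Big(\frac{t^{\bar k}\Phi(y)}{|u(y)|}\Big),
\]
where $\psi(s):=\min(s^{-1},s^{\delta/(1-\delta)})$, and $\Psi(y,t):=0$ if $u(y)=0$.
Since $\int_0^\infty\Psi(y,t)^p\frac{\dd t}t\lesssim\Phi(y)^p$, integration yields $\|u\|_{\dot W^{\bar k,p}}\lesssim\|\Phi\|_{L^p}$.

\medskip\noindent
\emph{The case $\bar k=j$.}
Here $j\le n-1$. Let $g:=D^ju$, $A:=3C_0$ and $0<\eta<1$.
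We claim that there exists $\varepsilon>0$ such that, for $\lambda>0$, every point $x$ with $|g(x)|>A\lambda$ and $\Phi(x)\le\varepsilon\lambda$ lies in an open interval $J$ satisfying
\[
J\subset\{\Max g\ge\lambda\}\quad\text{and}\quad|J\cap\{|g|>A\lambda\}|\le\eta|J| .
\]
For such an $x$, there is a smallest $t>0$ with $O(x,t)=2\lambda t$, and $\Max g\ge\lambda$ on $(x-t,x+t)$.
If the claim fails, rescaling these intervals produces functions $u_\tau$ on $[-1,1]$ such that:
\begin{itemize}
\item $\Pi[u_\tau]\to0$ in $L^r$;
\item $\osc_{(-t,t)}D^du_\tau\ge2t$ for $t\le1$, with equality at $t=1$;
\item $\{|D^ju_\tau|>A\}$ has density more than $\eta$ in each open subinterval containing $0$.
\end{itemize}
By Proposition~\ref{prop:interior} and Lemma~\ref{lem:reduction}, after extraction and subtraction of elements of $\Pol_d$, $u_\tau$ converges to a proper null limit $w$ of some $\Pi^e$.
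By (R1), $|D^jw|\le2C_0<A$ almost everywhere on $(-\frac12,\frac12)$.
Since $D^dw$ is not constant near $0$, the interval in (R2) misses one side of $0$, say $(0,\frac12)$.

Near almost every point of $(0,\frac12)$, the weight and the factors of order at most $d$ are bounded away from $0$.
There $(D^{n-1}u_\tau)^{m_{n-1}}(D^nu_\tau)^M\to0$ in $L^r$, so the oscillation of $D^{n-1}u_\tau$ tends to $0$, and $u_\tau\to w$ in $C^{n-1}$.
Hence $D^ju_\tau\to D^jw$ almost everywhere on $(0,\frac12)$.
This contradicts the density bound on $(-\frac\eta4,\frac12)$, and proves the claim.

A finite family of intervals has a subfamily with the same union and overlap at most $2$. Hence
\[
|\{|g|>A\lambda\}|\le2\eta|\{\Max g\ge\lambda\}|+|\{\Phi>\varepsilon\lambda\}| .
\]
Integrating against $\lambda^{p-1}\dd\lambda$ and choosing $\eta$ small gives $\|g\|_{L^p}\lesssim\|\Phi\|_{L^p}$.
\end{proof}

\subsection{Knots and zeros}

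We first bound the multiplicity of a knot in terms of the weight.

\begin{lemma} \label{lem:knot}
Let $I$ be a compact interval of length at most $1$, on which smooth functions $u_\tau$ converge uniformly to $w$.
Let $W_\tau$ be monic polynomials of degree $c$, with real roots tending to an interior point $x_0$.
Assume that, for an integer $\beta\ge0$,
\[
V_\tau:=W_\tau(D^{n-1}u_\tau)^\beta(D^nu_\tau)^M\to0\quad\text{in }L^r(I).
\]
Then $(x-x_0)^\mu D^nw=0$ in the interior of $I$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\beta=0$ and $\mu=\lfloor c/M\rfloor$;
\item[(ii)] $W_\tau=Q_\tau^m$ with $Q_\tau$ monic of degree $\mu$, and $\mu(m-\beta-M)<M$.
\end{enumerate}
Thus $w$ is a spline whose only possible knot is $x_0$, with multiplicity at most $\mu$.
\end{lemma}

\begin{proof}
We omit the index $\tau$. Let $\delta(x)$ be the distance from $x$ to the roots of $W$, with $\delta:=1$ if $c=0$.
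There is a monic divisor $R$ of $W$, of degree $\mu$, such that
\begin{equation} \label{eq:R}
|R|^{M+\beta}\le|W|\,\delta^{1-M}\quad\text{on }I.
\end{equation}
In case (ii), take $R=Q$ and use $\delta^\mu\le|Q|\le1$.
In case (i), sort the roots as $z_1\le\dotsb\le z_c$ and keep $z_M,z_{2M},\dotsc$.
The number of roots of $W$ in $(x-t,x+t)$ then exceeds $M$ times that of $R$ by at most $M-1$.
Integrating against $\dd t/t$ over $(\delta(x),1)$ gives \eqref{eq:R}.

Let $y:=D^{n-1}u$, $\theta:=M/(M+\beta)$ and $G:=|y|^{1/\theta-1}y$.
For a small fixed $\epsilon>0$, by \eqref{eq:R}, the bound $|R|\ge\delta^\mu$ and H\"older's inequality (which applies as $r>1$),
\[
\int_I|R|^{(1-\epsilon)/\theta}|G'|\lesssim\int_I|V|^{1/M}\delta^{1/M-1-\epsilon\mu/\theta}\to0 .
\]
On each component $J$ of $I\setminus\{R=0\}$, the function $|R|$ is log-concave.
Let $x_J$ maximize it on $\bar J$, so that $|R|\ge|R(x)|$ between $x\in J$ and $x_J$.
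Then, uniformly on $J$,
\[
|y-y(x_J)|\le2|G-G(x_J)|^\theta\le o(1)\,|R|^{\epsilon-1}.
\]
For a test function $\varphi$, since $\varphi R$ vanishes at the ends of each $J$,
\[
\Big|\int_I\varphi RD^nu\Big|=\Big|\sum_J\int_J(\varphi R)'(y-y(x_J))\Big|
\le o(1)\int_I\big(|R|^\epsilon+|R'||R|^{\epsilon-1}\big)\to0 .
\]
Since $R\to(x-x_0)^\mu$, the result follows.
\end{proof}

Conversely, the knots bound the number of zeros.
Let $w$ be a spline on $[a,b]$, $a<b$.
Let $\mu:[a,b]\to\{0,\dotsc,n-1\}$ be finitely supported, with sum $K$, and such that $w$ is $C^{n-1-\mu(x)}$ near each $x\in(a,b)$.
Let $\omega(x)\ge0$ be the smallest integer such that
\[
D^iw(x)=0\quad\text{for }\omega(x)\le i<n-\mu(x).
\]
Let $\nu_k(x)$ be the order of vanishing of $D^kw$ at $x$ if $k<\omega(x)$, and $0$ otherwise.

\begin{lemma} \label{lem:count}
Assume that $k<\omega(x)$ for all $x\in(a,b)$. Then
\begin{equation} \label{eq:count1}
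\sum_{(a,b)}\nu_k\le n-1+\sum_{(a,b)}\mu .
\end{equation}
If moreover the last piece of $w$ has degree at least $\omega(b)$, then
\begin{equation} \label{eq:count2}
\sum_{[a,b]}\nu_k\le K-n-1+\max(k,\omega(a))+\max(k,\omega(b))-k .
\end{equation}
Independently, if $\max(\omega(a),\omega(b))\le h<n$ and $D^hw\not\equiv0$, with $w\in C^{h-1}$, then
\begin{equation} \label{eq:count3}
K\ge n+1-h .
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the number of sign changes in $(D^kw,\dotsc,D^{n-1}w)$, zeros being discarded.
If $D^iw$ tends to $0$ on one side of $x$ without vanishing identically there, then it has the sign of $D^{i+1}w$ on the right, and the opposite sign on the left.
In particular, $S(x^+)$ is the number of sign changes in the sequence of right limits at $x$.

Let $x\in(a,b)$.
The entries of indices $k,\dotsc,\omega(x)-1$ lose at least $\nu_k(x)$ sign changes across $x$.
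Among those of indices $\omega(x)-1,\dotsc,n-1$, at most $\mu(x)+1$ have a non-zero right limit.
Hence $S(x^+)\le S(x^-)-\nu_k(x)+\mu(x)$, and
\[
\sum_{(a,b)}\nu_k\le\sum_{(a,b)}\mu+S(a^+)-S(b^-).
\]
This gives \eqref{eq:count1}.
Counting the non-zero entries at $a$ gives
\[
S(a^+)\le(\omega(a)-k)_+-\nu_k(a)+\mu(a)-1 .
\]
Under the additional assumption, the last piece has degree at least $n-\mu(b)$.
Counting the entries of smaller index which vanish at $b$ gives
\[
S(b^-)\ge\nu_k(b)+n-\mu(b)-\max(k,\omega(b)),
\]
and \eqref{eq:count2} follows.

Finally, $D^{n-h}(\mathbf 1_{[a,b]}D^hw)$ is a non-zero combination of the $K$ derivatives of Dirac masses $\delta_x^{(i)}$ with $i<\mu(x)$, and it annihilates $\Pol_{n-h-1}$.
By Hermite interpolation, $K>n-h$.
\end{proof}

\subsection{Rigidity when the highest derivative is dominant}

For a weighted product and a lower order $h$, set $L_h:=\kappa_h-M$ and
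\begin{equation} \label{eq:E}
E_h:=\sum_{i\le L,\;k_i\ge h}(j_h-k_i)=\kappa_h(j_h-\bar k_h)+M(n-j_h).
\end{equation}

\begin{proposition} \label{prop:dominant}
Let $\Pi$ be a weighted product with $0\le L<M$, and $0\le d<n$.
Assume that
\begin{equation} \label{eq:A0}
c+\sum_{i\le L}(d+1-k_i)<M(n-d)
\end{equation}
and that, for every lower order $h$,
\begin{align}
c+\sigma_h+E_h&<M(n-d), \label{eq:A1}\\
L_h(j_h-h)&\le M(d+1-h). \label{eq:A2}
\end{align}
Then all the reductions of $\Pi$ are rigid at level $d$.
\end{proposition}

\begin{proof}
By \eqref{eq:A0}, $\Pi$ is subcritical, and by \eqref{eq:A2}, all lower orders are at most~$d$.
If $L\ge1$, then \eqref{eq:A1} for $h=k_1$ implies $j_h\ge d+1$ by \eqref{eq:E}, and hence implies \eqref{eq:A0}.
The assumptions pass to $\Pi^e$: deleting a factor of order $k\le e$ increases $c$ by $e-k$, and decreases the sum in \eqref{eq:A0} and each $\sigma_h$, $h>e$, by more.

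By Lemmas~\ref{lem:reduction} and~\ref{lem:finite}, it suffices to prove (R2), a uniform bound on the number of knots, and the Liouville property, for proper null limits only.
We argue by descending induction on $d$. The case $d=n-1$ will not use the induction hypothesis.

Let $u_\tau\to w$ be a proper null limit on $U$.
Let $c(x)$ be the sum of the exponents of the roots which tend to $x$.
Let $d(x)\in[d,n-1]$ be the largest integer such that $u_\tau\to w$ in $C^{d(x)}$ near $x$.
Call $x$ \emph{flat} if $L\ge1$ and $D^iw(x)=0$ for $k_L\le i\le d(x)$, and \emph{regular} otherwise.
Regular points form an open set, on which the zeros of the lower factors are isolated.

\medskip\noindent
\emph{Step 1: regular points.}
Near a regular point $x$, Lemma~\ref{lem:minorant} replaces each lower factor by a weight whose degree is the order of vanishing $\nu_{k_i}(x)$ of $D^{k_i}w$.
After extraction, the roots which do not tend to $x$ can be discarded by shrinking the neighborhood.
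By Lemma~\ref{lem:knot}, $w$ is a spline near $x$, and its multiplicity $\mu(x)\ge0$ at $x$ satisfies
\begin{equation} \label{eq:regular}
M\mu(x)\le c(x)+\sum_{i\le L}\nu_{k_i}(x).
\end{equation}
By \eqref{eq:count1}, the total multiplicity $K'$ inside a compact interval of regular points satisfies $MK'\le c+L(K'+n)$.
Since $M>L$, each component of the regular set contains at most $c+Ln$ knots.

\medskip\noindent
\emph{Step 2: flat points.}
For a flat point $x$, set $\mu(x):=n-1-d(x)$.
Its \emph{label} is the smallest lower order $h$ such that $D^iw(x)=0$ for $h\le i\le d(x)$.
We claim that
\begin{equation} \label{eq:flat}
M\mu(x)\le c(x)+\sum_{k_i<h}\nu_{k_i}(x)+G_h,
\qquad G_h:=\max_{g\ge h}\Big(E_g+\sum_{h\le k_i<g}(g-k_i)\Big),
\end{equation}
where $g$ ranges over the lower orders.
Near $x$, Lemma~\ref{lem:minorant} replaces the factors of order less than $h$ by weights.
This leaves a weighted product with the orders $k_i\ge h$ and total exponent $c(x)+\sum_{k_i<h}\nu_{k_i}(x)$, which tends to $0$ in $L^r$.
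If \eqref{eq:flat} fails, then $d(x)+1<n$ and this product satisfies \eqref{eq:A1}, \eqref{eq:A2}, hence \eqref{eq:A0}, at level $d(x)+1$.
By the induction hypothesis and Proposition~\ref{prop:interior}, $u_\tau$ is bounded in $C^{d(x)+1,\gamma}$ near $x$ for some $\gamma>0$.
This contradicts the definition of $d(x)$.

\medskip\noindent
\emph{Step 3: a forbidden configuration.}
We claim that there is no interval $[a,b]\subset U$, $a<b$, with regular interior, each of whose ends is either a flat point, or a regular knot on whose outer side $w$ has degree at most $d$.

Give the label $d+1$ to ends of the second kind, and set $G_{d+1}:=0$.
At each end, $\omega$ is at most the label, and the inner piece has degree at least the label.
Let $h\le h'$ be the two labels.
By Lemma~\ref{lem:count}, $X:=K-(n+1-h')\ge0$ and, for every lower order $k$,
\begin{equation} \label{eq:zeros}
\sum_{[a,b]}\nu_k\le X+(h-k)_++(k-h')_+ .
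\end{equation}
Summing \eqref{eq:regular} and \eqref{eq:flat} over $[a,b]$, and using $(M-L)X\ge0$, we get
\[
M(n+1-h')\le\big[c+\sigma_h+G_h\big]+\Big[\sum_{i\le L}(k_i-h')_++G_{h'}\Big].
\]
The first bracket is less than $M(n-d)$, by \eqref{eq:A0} if $h=d+1$ and by \eqref{eq:A1} otherwise.
The second vanishes if $h'=d+1$.
Otherwise, for some lower order $g\ge h'$, it equals
\[
L_{h'}(g-h')+L_g(j_g-g)\le M(g-h')+M(d+1-g),
\]
by \eqref{eq:A2}.
In both cases it is at most $M(d+1-h')$, and we reach a contradiction.

\medskip\noindent
\emph{Step 4: conclusion.}
By Step~3, the relatively closed set $F$ of flat points is an interval, possibly empty.
On $F$, one has $D^{k_L}w=D^dw=0$.
This proves (R2), and shows that $w$ is a spline with at most $2(c+Ln)+2$ knots.

Now let $U=\R$ and $D^dw(x)=o(|x|)$, so that $w$ has degree at most $d$ near $\pm\infty$.
If $F=\R$, then $w\in\Pol_d$.
If $F=\emptyset$ and $w\notin\Pol_d$, then $w$, being $C^d$, has at least two knots. The first and last ones contradict Step~3.
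Otherwise, by symmetry, we may assume that $F$ has a largest point $a$.
There is a knot in $(a,\infty)$, for otherwise $w$ would have degree less than $k_L$ there and these points would be flat.
Then $a$ and the last knot contradict Step~3.
\end{proof}

For two distinct orders, the count can be made exact.

\begin{proposition} \label{prop:two}
Let $\Pi[u]=u^L(D^nu)^M$ with $M>L$ satisfy \eqref{eq:two}.
Then all the reductions of $\Pi$ are rigid at level $d=j-1$.
\end{proposition}

\begin{proof}
For $e\ge0$, $\Pi^e$ has no lower order and $c\le Ld<M(n-d)$, so Proposition~\ref{prop:dominant} applies.
For proper null limits of $\Pi$, we repeat its proof with $d(x):=d$, so that $\mu=n-j$ at flat points.
Steps~1 and~4 are unchanged, and Step~2 is omitted.

In Step~3, let $Z:=\sum_{[a,b]}\nu_0$.
By \eqref{eq:regular}, regular points contribute at most $Z$ to $K$.
If both ends are flat, \eqref{eq:zeros} reads $Z\le K-n-1$. Hence $n+1\le2(n-j)$, although $j>n/2$.
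If exactly one end is flat, it reads $Z\le K-(n+1-j)$. Hence $n+1-j\le n-j$, which is absurd.
If no end is flat, it reads $Z\le X+j$.
Then $\mu_1:=\mu(a)$ and $\mu_2:=n+1-j-\mu_1$ are positive and, by \eqref{eq:regular} and \eqref{eq:two},
\[
Z\ge\lceil M\mu_1/L\rceil+\lceil M(\mu_2+X)/L\rceil>j+X,
\]
again a contradiction.
\end{proof}

\subsection{Rigidity when the highest derivative is rare}

Null limits may now have infinitely many knots.
We use the following consequence of Shadrin's theorem \cite{Shadrin}, due to Passenbrunner and Shadrin \cite[Theorem~1.2 and proof of Lemma~2.1]{PS}.

\begin{lemma}[Passenbrunner--Shadrin] \label{lem:PS}
Let $(\xi_i)$ be a finite nondecreasing sequence in $[a,b]$, in which $a$ and $b$ occur $j$ times and other points at most $j$ times.
Let $B_i$ be the associated B-splines of degree $j-1$, supported in $[\xi_i,\xi_{i+j}]$, with $\sum_iB_i=1$.
The inverse $(a_{il})$ of their Gram matrix satisfies
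\[
|a_{il}|\le C\theta^{|i-l|}\big(\xi_{\max(i,l)+j}-\xi_{\min(i,l)}\big)^{-1},
\]
where $C$ and $\theta\in(0,1)$ depend only on $j$.
\end{lemma}

\begin{proposition} \label{prop:rare}
If $n=1$ or \eqref{eq:rare} holds, then all the reductions of $\Pi$ are rigid at level $d=j-1$.
\end{proposition}

\begin{proof}
The product is subcritical since $d<\bar k$.
If $n=1$, null limits are constant by Lemmas~\ref{lem:reduction} and~\ref{lem:knot} (with $\mu=0$), so rigidity is clear.

Assume \eqref{eq:rare}. Then Lemma~\ref{lem:knot}(ii) applies with $m=m_0$, $\beta=m_{n-1}$ and any $\mu\le j-1$.
For $e\ge0$, null limits of $\Pi^e$ are thus splines of total multiplicity at most $e<n+1-j$.
The Liouville property follows from \eqref{eq:count3} with $h=j$, and $\Pi^e$ is rigid by Lemma~\ref{lem:finite}.

It remains to consider a proper null limit $w$ of $\Pi$ on $U$.
Let $F$ be the set where $w,\dotsc,D^{j-1}w$ all vanish.
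By Lemmas~\ref{lem:minorant} and~\ref{lem:knot}, $w$ is locally a spline outside $F$, and it vanishes at each knot to an order at least equal to the multiplicity.

Let $[a,b]\subset U\setminus F$, and let the interior points of $(\xi_i)$ be the knots of $w$ in $(a,b)$, with their multiplicities.
On $[a,b]$, $g:=D^jw$ has pieces of degree at most $j-1$, so $g=\sum_{i,l}a_{il}\langle g,B_i\rangle B_l$.
In terms of divided differences,
\[
\langle g,B_i\rangle=(j-1)!\,\big([\xi_{i+1},\dotsc,\xi_{i+j}]w-[\xi_i,\dotsc,\xi_{i+j-1}]w\big).
\]
This is bounded by $\osc_{[a,b]}D^{j-1}w$, and vanishes unless $\xi_i=a$ or $\xi_{i+j}=b$.
Hence, by Lemma~\ref{lem:PS},
\begin{equation} \label{eq:shadrin}
|g(x)|\lesssim\Big(\frac{\theta^{N_a}}{x-a}+\frac{\theta^{N_b}}{b-x}\Big)\osc_{[a,b]}D^{j-1}w,
\end{equation}
where $N_a$ and $N_b$ count the knots in $(a,x)$ and $(x,b)$.

Suppose that the left end $a_0$ of the component of $U\setminus F$ containing $x$ lies in $F$.
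If the knots accumulate at $a_0$, the first term in \eqref{eq:shadrin} tends to $0$ as $a\to a_0$.
If they do not, we may take $a=a_0$, and the first term is absent because $w$ vanishes to order $j$ at $a_0$.
The same holds on the right.
On a component with both ends in $F$, we would get $g=0$ and then $w=0$, which is absurd.
So $F$ is an interval, which proves (R2).
For $U=(-1,1)$, we get $|g(x)|\lesssim(1-|x|)^{-1}\osc_UD^{j-1}w$ outside $F$, which proves (R1).
\end{proof}

\subsection{Counterexamples}

We generalize the construction used for $u^2u'''$ in \cite{Marbach}.
Let a spline $w$ be $C^{l-1}$ near a knot $x$.
For $k\ge l$, set $o_k:=l-k$.
For $k<l$, let $o_k$ be the number of leading zeros in $(D^kw(x),\dotsc,D^{l-1}w(x))$.
The knot is \emph{free} if $\sum_io_{k_i}\ge0$ for some such $l$.

Let $P_\pm$ be the two pieces at $x$, and let $\chi$ be a smooth step function.
Replace $w$ near $x$ by $P_-+\chi((\cdot-x)/\varepsilon)(P_+-P_-)$.
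The $k$-th derivative is $O(\varepsilon^{o_k})$ on the transition layer.
Smoothing a free knot thus contributes $O(\varepsilon)$ to the \emph{cost} $\int|\Pi[u]|^q$, while polynomial pieces contribute nothing.

Moreover, cutting off an element of $\Pol_{j-1}$ on $R\le|x|\le2R$ costs $O(R^{1-q\kappa(\bar k-j+1)})$.
This tends to $0$ as $R\to\infty$, since $\kappa(\bar k-j+1)$ is a positive integer and $q>1$.
Fatou's lemma now gives the following.

\begin{lemma} \label{lem:free}
Assume that some $C^{j-1}$ spline $w$ on $\R$ has finitely many knots, all of them free, and that $D^jw$ is non-zero and compactly supported.
Then $\Pi$ is not coercive.
\end{lemma}

Once $D^jw$ is chosen, we can still impose $j$ Hermite interpolation conditions on $w$.

\begin{lemma} \label{lem:necessary}
Let $\Pi$ be coercive, with $n\ge2$. Then:
\begin{enumerate}
\item[(a)] $2j\ge n$;
\item[(b)] if $h\le j$ and $j_h<n$, then $\sigma_h<\sum_i(k_i-l)_+$, where $l:=n-1+j-j_h$;
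\item[(c)] $\sum_{k_i\ge j}(n-1-k_i)<0$;
\item[(d)] if $m_0\ge M$, then $n=2j$ and $\sigma_{j-1}<\sum_i(k_i-j)_+$;
\item[(e)] if $h\le n-2$ and $m_h\ge M$, then $\sigma_h<M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(a)} If $2j<n$, take $w=(x(1-x))_+^j$. At both knots $o_k=j-k$, so they are free.

\medskip\noindent
\emph{(b)} Take $D^jw=x^{j_h-j}(1-x)^{n-1-j_h}\mathbf 1_{[0,1]}$, with $D^hw=0$ on $(-\infty,0)$ and $w$ vanishing to order $h$ at $1$.
At $0$, one has $o_k=j_h-k$ for $k\ge h$ and $o_k\ge0$ for $k<h$, so this knot is free.
At $1$, one has $o_k\ge(h-k)_+-(k-l)_+$. By Lemma~\ref{lem:free}, this knot is not free.

\medskip\noindent
\emph{(c)} Otherwise (b) applies with $h=j$. Since $l\ge j$, it gives $\sigma_j<\sum_i(k_i-j)_+$, contradicting $\bar k\le j$.

\medskip\noindent
\emph{(d)} Since $m_0\ge M$, one has $j\le n-1$, and simple knots at zeros of $w$ are free.
If $2j>n$, take for $D^jw$ a B-spline of degree $n-1-j$ with $n+1-j\le j$ simple knots, and let $w$ vanish at all of them.
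This contradicts Lemma~\ref{lem:free}, so $n=2j$ by (a).
Next take $D^jw=(1-x)^{j-1}\mathbf 1_{[0,1]}$, with $w(1)=0$ and $w$ vanishing to order $j-1$ at $0$.
The knot at $1$ is free, so the knot at $0$ is not. Taking $l=j$ gives the inequality.

\medskip\noindent
\emph{(e)} Simple knots at zeros of $D^hw$ are free, and $h<j$ by (c).

If $n-h$ is odd, consider the Euler spline
$w(x)=\sum_{i\text{ odd},\,i\ge1}i^{-n}\sin\big(i\pi x-\tfrac{(n-1)\pi}2\big)$.
It has simple knots at the integers, where $D^hw$ vanishes.
For large integers $R$, cut it off inside $R<|x|<R+1$ and smooth the knots.
The cost stays bounded while the left-hand side of \eqref{eq:coercive} tends to infinity.
So $n-h$ is even.

There is then a spline $\Lambda$ of odd degree $n-h-1$, with simple knots at the integers, such that $\Lambda(0)=1$, $\Lambda$ vanishes at the other integers, and $\Lambda$ decays exponentially together with its piecewise derivatives \cite{Schoenberg}.
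Let $D^hw=\Lambda$, with $w$ vanishing to order $h$ at $0$.
If $\sigma_h\ge M$, all the knots of $w$ are free.
Near $\pm\infty$, $w$ is exponentially close to polynomials $P_\pm$ of degree less than $h$.
Passing smoothly from $w$ to $P_\pm$ inside $R<|x|<R+1$ has a cost which tends to $0$.
As $D^jw\not\equiv0$, the proof of Lemma~\ref{lem:free} gives a contradiction.
\end{proof}

\subsection{End of the proofs}

\paragraph{Proof of Theorem~\ref{thm:dominant}.}
For $c=0$ and $d=j-1$, conditions \eqref{eq:suff1} and \eqref{eq:suff2} are \eqref{eq:A1} and \eqref{eq:A2}, by \eqref{eq:E}.
They imply \eqref{eq:A0} and $k_L<j$.
So (i) follows from Propositions~\ref{prop:dominant} and~\ref{prop:coercive}.

In (ii), Lemma~\ref{lem:necessary}(c) excludes $j\le k_L<n-M$, so $k_L<j$.
If $j_h<n$, then \eqref{eq:nec} is Lemma~\ref{lem:necessary}(b).
If $j_h=n$, then $\sigma_h\le\sigma_{j-1}<M(n-j+1)$ because $\bar k>j-1$.

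\paragraph{Proof of Theorem~\ref{thm:rare}.}
Sufficiency follows from Propositions~\ref{prop:rare} and~\ref{prop:coercive}.
Conversely, let $\Pi$ be coercive with $n\ge2$, so that $m_0\ge M$.
An order $h\in[1,n-2]$ would satisfy $\sigma_h\ge m_0\ge M$, contradicting Lemma~\ref{lem:necessary}(e).
The rest of \eqref{eq:rare} is Lemma~\ref{lem:necessary}(d).

\paragraph{Proof of Theorem~\ref{thm:two}.}
For $M\le L$, this is Theorem~\ref{thm:rare}, since $(n-2)L<nM$ implies $\frac n2-1<\bar k\le\frac n2$.
For $M>L$, sufficiency follows from Propositions~\ref{prop:two} and~\ref{prop:coercive}.
If \eqref{eq:two} fails, take $D^jw=x^{\mu_2-1}(1-x)^{\mu_1-1}\mathbf 1_{[0,1]}$, with $w$ vanishing to order $\lceil M\mu_1/L\rceil$ at $0$ and $\lceil M\mu_2/L\rceil$ at $1$.
These knots have multiplicities $\mu_1$ and $\mu_2$, so they are free, and Lemma~\ref{lem:free} applies.

\paragraph{Proof of Corollary~\ref{cor:div}.}
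All the $\bar k_h$ are integers, $M$ divides $\sigma_h$ for each lower order $h$, and $k_L<n-M$.
In (i), the stated condition is therefore equivalent to \eqref{eq:suff1} and to \eqref{eq:nec}.
By \eqref{eq:sigma}, it also reads $(\kappa_h-M)(\bar k_h-h)\le L(\bar k-h)$, which implies \eqref{eq:suff2}.

In (ii), sufficiency follows from Theorem~\ref{thm:rare}.
Conversely, Lemma~\ref{lem:necessary} gives $h=0$, $n=2\bar k$ and $k_L<\bar k$.
Then $\sum_{i\le L}(\bar k-k_i)=M\bar k$ and $m_0\ge M$ force $L=m_0=M$.

\paragraph{Proof of Proposition~\ref{prop:dim}.}
Apply \eqref{eq:coercive} on all lines parallel to a unit vector, then integrate over these lines and over the sphere.
The left-hand side becomes \eqref{eq:seminorm} in polar coordinates or, for integer $\bar k$, a quantity equivalent to $\|D^{\bar k}u\|_{L^{q\kappa}}^{q\kappa}$.
Conversely, test the inequality on $u(x_1)\chi(x'/R)$ with $0\ne\chi\in C^\infty_c(\R^{N-1})$.
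Divide by $R^{(N-1)/(q\kappa)}$, let $R\to\infty$ and use Fatou's lemma.

\section{An application to control theory}

Assume that $\bar k=j$ is an integer. For $\lambda>0$, consider the system on $\R^{n+2}$
\begin{equation} \label{eq:system}
\begin{cases}
\dot x_i=x_{i+1}\quad\text{for }0\le i<n,\\
\dot x_n=v,\\
\dot y=(x_{k_1}\dotsm x_{k_\kappa})^2-\lambda x_j^{2\kappa},
\end{cases}
\end{equation}
with control $v$.
It is \emph{small-time locally controllable} when, for all $T,\eta>0$, the states reached from $0$ at time $T$ with $\|v\|_{L^\infty}\le\eta$ form a neighborhood of $0$.
For the product $uu''$, Beauchard and Marbach \cite{BM} show that controllability holds exactly when $\lambda$ exceeds a positive threshold.
Our results identify many products for which such an obstruction occurs, and many for which it does not.

\begin{proposition}
System \eqref{eq:system} fails to be small-time locally controllable for some $\lambda>0$ if and only if $\Pi$ is coercive for $q=2$.
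\end{proposition}

\begin{proof}
If $x(0)=x(T)=0$ and $y(0)=0$, then $y(T)=\int_0^T\Pi[u]^2-\lambda(D^ju)^{2\kappa}$, where $u:=x_0$ extends by zero to a $C^n$ function.
If $\Pi$ is coercive, mollification shows that $y(T)\ge0$ for small $\lambda$.

If $\Pi$ is not coercive, this functional takes negative values on test functions for every $\lambda>0$.
It also takes positive values.
Indeed, start from a test function whose derivatives of order less than $n$ do not vanish at $0$, and add $\varepsilon^{n-1}\chi(\cdot/\varepsilon)$, where $\chi\ne0$ is a small test function.
As $\varepsilon\to0$, the first term tends to infinity while the second stays bounded.
By dilation and homogeneity, every small state $(0,y)$ is reached at time $T/2$ with a small control.
On $[T/2,T]$, steer the linear variables from $0$ to a small target.
This changes $y$ by a small amount independent of $y(T/2)$, which is compensated during the first half.
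\end{proof}

\section{Related open problems}
\label{sec:open}

\subsection{Intermediate multiplicities}

We have no complete answer when the highest derivative is neither dominant nor rare, although Lemma~\ref{lem:necessary} still applies.
With at most four factors, the only products left unclassified are the following.

\begin{open}
For which $0<k<n$ and $q$ is $uD^ku(D^nu)^2$ coercive?
\end{open}

A free simple knot then requires two vanishing conditions, and the count of zeros no longer bounds the number of knots.

\subsection{Rounding errors and end-point exponents}

Theorem~\ref{thm:dominant} leaves a gap between its two conditions, and does not decide all products with a lower order in $[n-M,n-1]$.
Theorem~\ref{thm:two} shows that the answer inside the gap can depend on arithmetic properties of the orders.
Finally, we have not treated $q=1$ and $q=\infty$. The counterexamples of \cite{Marbach} show that the classification is different there.

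\begin{thebibliography}{99}

\bibitem{BM} K.~Beauchard and F.~Marbach.
Some quartic control results for scalar-input systems. arXiv:2608.28582, 2026.

\bibitem{Bernis} F.~Bernis.
Integral inequalities with applications to nonlinear degenerate parabolic equations.
In \emph{Nonlinear Problems in Applied Mathematics}, pages 57--65. SIAM, 1996.

\bibitem{dBS} C.~de Boor and I.~J. Schoenberg.
Cardinal interpolation and spline functions VIII. The Budan--Fourier theorem for splines and applications.
In \emph{Spline Functions}, Lecture Notes in Math.~501. Springer, 1976.

\bibitem{BrezisMironescu} H.~Brezis and P.~Mironescu.
Gagliardo--Nirenberg inequalities and non-inequalities: the full story.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1355--1376, 2018.

\bibitem{CP} L.~A. Caffarelli and I.~Peral.
On $W^{1,p}$ estimates for elliptic equations in divergence form.
\emph{Comm. Pure Appl. Math.}, 51:1--21, 1998.

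\bibitem{KP} A.~Ka{\l}amajska and J.~Peszek.
On some nonlinear extensions of the Gagliardo--Nirenberg inequality with applications to nonlinear eigenvalue problems.
\emph{Asymptot. Anal.}, 77:169--196, 2012.

\bibitem{Marbach} F.~Marbach.
A family of interpolation inequalities involving products of low-order derivatives. arXiv:2306.06668, 2023.

\bibitem{Mironescu} P.~Mironescu.
Superposition with subunitary powers in Sobolev spaces.
\emph{C. R. Math. Acad. Sci. Paris}, 353:483--487, 2015.

\bibitem{PS} M.~Passenbrunner and A.~Shadrin.
On almost everywhere convergence of orthogonal spline projections with arbitrary knots.
\emph{J. Approx. Theory}, 180:77--89, 2014. arXiv:1308.4824.

\bibitem{Schoenberg} I.~J. Schoenberg.
\emph{Cardinal Spline Interpolation}. SIAM, 1973.

\bibitem{Shadrin} A.~Shadrin.
The $L_\infty$-norm of the $L_2$-spline projector is bounded independently of the knot sequence: a proof of de Boor's conjecture.
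\emph{Acta Math.}, 187:59--137, 2001.

\bibitem{Simon} L.~Simon.
Schauder estimates by scaling.
\emph{Calc. Var. Partial Differential Equations}, 5:391--403, 1997.

\bibitem{Triebel} H.~Triebel.
\emph{Theory of Function Spaces}. Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
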